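# Locking transition of coupled disordered systems in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Copies of one Random Energy Model (REM), coupled along a chain through their overlaps, can lock into the lowest-energy state. We solve this model on the $d$-dimensional cubic lattice for every $d$, taking the volume to infinity at a fixed large number $N$ of variables per copy. Up to an error exponentially small in $N$, the free energy is determined by the ground-state energy and by the pure Ising model. This fixes the locking line, explicitly for $d=2$, and excludes partial locking. For $d\ge2$ an unlocked ferromagnet appears, and locking is a true first-order transition already at finite $N$. We also solve the antiferromagnetic chain, and find a further phase in which every second copy is locked.

---

In a mixture or an ecosystem with many components, the rules of interaction do not change from place to place. A natural model is a lattice of coupled copies of a single random energy landscape. One would like to know when the copies agree on a state, and what order is possible when they do not.

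Bunin [1] studied this question for a chain of $L$ copies of the REM [2], each with $N$ variables. He found a free phase, and a locked phase in which all copies occupy the ground state. For coupling through the overlap, his calculation takes $N\to\infty$ first, and the regime $L\gg N$ was examined numerically. Higher dimensions, where ferromagnetic order may compete with locking, were left open. There, domains are no longer intervals, and their weights do not factorize.

Our main result is a solution in every dimension, valid in either order of limits. It identifies the locking line and the correlations in each phase. For $d\ge2$ it also shows that locked and unlocked Gibbs states coexist at finite $N$, where the chain has only a crossover. The text states the results, and the Supplemental Material gives the proofs.

The chain also describes a quasispecies evolving in a REM landscape. In that setting its frozen and free phases were obtained by Franz, Peliti and Sellitto [3,4]. The related quantum REM was treated rigorously by Manai and Warzel [5]. For a fixed number of coupled $p$-spin copies there are variational formulas [6]. Our method borrows the representation of a lattice free energy by one conditional probability from Gamarnik and Katz [7,8], and the route to coexistence from Kotecký and Shlosman [9].

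The model has a vector $\mathbf v_x\in\{\pm1\}^N$ at each site of $\Lambda=\{1,\dots,L\}^d$, with

$$H=\sum_x E_{\mathbf v_x}-\epsilon\sum_{\langle xy\rangle}\mathbf v_x\cdot\mathbf v_y .\tag{1}$$

The $2^N$ energies are independent centered Gaussians of variance $N/2$, shared by all sites. This is the structured coupling of Ref. [1]. We take $\epsilon>0$ until stated otherwise, and write $\beta=1/T$ and $K=\beta\epsilon$. The infinite-volume free energy per variable is $f_N=-\lim_{L\to\infty}T\ln Z/(NL^d)$.

We use the following standard facts. The ground state $\mathbf v_{\rm GS}$ has $E_{\rm GS}/N\to-u_0$, with $u_0=\sqrt{\ln2}$. One copy has $f_{\rm REM}=-T\ln2-1/(4T)$ above $T_{\rm REM}=1/(2u_0)$, and $f_{\rm REM}=-u_0$ below it [2]. For the zero-field Ising model at coupling $K$, we denote the partition function by $Z^I_\Lambda$ and the pressure by $p(K)=\lim L^{-d}\ln Z^I_\Lambda$. Its spontaneous magnetization is $m(K)$, and its critical coupling is $K_c$.

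*Adding one copy at a time—*Without disorder, Eq. (1) describes $N$ independent Ising layers. Order the sites lexicographically, and let $P_x$ be the law of $\mathbf v_x$ in these layers given all earlier sites. Then

$$Z=(Z^I_\Lambda)^N\sum_{\{\mathbf v_x\}}\prod_xP_x(\mathbf v_x)\,e^{-\beta E_{\mathbf v_x}} .\tag{2}$$

Each $P_x$ is a product over the $N$ variables. Whatever the earlier sites do, correlation inequalities bound each factor by

$$r=e^{dK-p(K)},\qquad \tfrac12<r<1 .\tag{3}$$

A uniform configuration saturates this bound in the bulk.

The sum over one copy therefore has two contributions. The lowest states lie far apart, so a product measure can give appreciable weight to only one of them. They contribute at most about $A$, while the other states average out and contribute about $B$, where

$$A=r^Ne^{-\beta E_{\rm GS}},\qquad B=2^{-N}e^{-\beta Nf_{\rm REM}} .\tag{4}$$

These estimates hold for all possible $P_x$ simultaneously, so they can be repeated over an arbitrarily large lattice. With probability tending to one as $N\to\infty$, and for some $a>0$, the result is

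$$f_N=\min\Big[\frac{E_{\rm GS}}N-d\epsilon,\ \ f_{\rm REM}(T)+T\ln2-Tp(\beta\epsilon)\Big]+O(e^{-aN}).\tag{5}$$

Removing a bond changes $H$ by at most $|\epsilon|N$. Cutting the lattice into boxes thus shows that the free energy at finite $L$ differs from $f_N$ by at most $d|\epsilon|/L$. All ways of sending $N$ and $L$ to infinity give the same limit.

*Phase diagram—*For $T\le T_{\rm REM}$ the locked branch wins at every $\epsilon>0$. Above $T_{\rm REM}$, the branches cross where

$$\ln2+dK-p(K)=(u_0-\beta/2)^2 .\tag{6}$$

At fixed $\epsilon$ the left side increases from zero with $\beta$, and the right side decreases to zero. There is thus one root, $\beta_t(\epsilon)<2u_0$. The locking line is parametrized by $K>0$:

$$T_t=\frac1{2\left[\sqrt{\ln2}-\sqrt{\ln2+dK-p(K)}\right]},\qquad \epsilon=KT_t .\tag{7}$$

For $d=1$, $p=\ln(2\cosh K)$ returns the line of Ref. [1]. For $d=2$, Onsager's solution [10] gives

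$$p(K)=\ln2+\frac1{2\pi^2}\int_0^\pi\!\!\int_0^\pi\ln\big[\cosh^22K-\sinh2K\,(\cos\theta_1+\cos\theta_2)\big]\,d\theta_1d\theta_2 .$$

*Inside the phases—*In the locked phase, a copy occupies $\mathbf v_{\rm GS}$ with probability at least $1-e^{-aN}$. In the free phase this probability is at most $e^{-aN}$. In both phases and at the transition, any two sites $x\ne y$ satisfy

$${\rm Prob}(\mathbf v_x=\mathbf v_y\ne\mathbf v_{\rm GS})\le e^{-aN}.\tag{8}$$

There is therefore no phase made of domains in other states, whatever their size or shape.

The free phase has the correlations of the pure Ising model:

$$N^{-1}\langle\mathbf v_x\cdot\mathbf v_y\rangle\to\langle\sigma_x\sigma_y\rangle_K\qquad(N\to\infty).\tag{9}$$

For $d\ge2$ it splits into a paramagnet and an *unlocked ferromagnet*. In the latter, distant copies have overlap $m(K)^2$ while occupying different states. For $d\ge3$ we also prove this long-range order at finite $N$.

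The Ising line $T=\epsilon/K_c$ ends on the locking line, at the point $K=K_c$ of Eq. (7). In two dimensions $2K_c=\ln(1+\sqrt2)$ and $p(K_c)=\frac12\ln2+2G/\pi$, with $G$ Catalan's constant. The critical end point is then $(T,\epsilon)\approx(16.92,\,7.46)$. At larger $\epsilon$, cooling takes the system from the paramagnet to the ferromagnet and then to the locked phase.

*The transition at finite $N$—*A chain with finite $N$ has a finite positive transfer matrix, so its free energy is analytic. For $d\ge2$ and large finite $N$, we prove that locked and unlocked Gibbs states coexist. They do so at a temperature within $O(e^{-aN})$ of the sample's own solution of $A=B$. The latent heat per variable is

$$u_0-\beta_t/2+\epsilon\,[d-p'(\beta_t\epsilon)]+o(1)>0 .\tag{10}$$

This holds at every point of the locking line, including the critical end point.

*Antiferromagnetic chain—*For $d=1$ and $\epsilon<0$, Ref. [1] compared the free phase with periodic cycles of states, and left other patterns open. It found a direct transition to an alternating pair of states. The complete solution has three branches.

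Let $K=\beta|\epsilon|$, and let $h(\alpha)$ be the entropy of a $\pm1$ variable with mean $\alpha$. Define

$$\Phi(b)=\max_{|\alpha|\le1,\ u^2\le h(\alpha)}\big[\beta u-u^2+h(\alpha)+b\alpha\big].$$

This equals $\ln(2\cosh b)+\beta^2/4$ whenever $\beta^2/4\le h(\tanh b)$. We prove that, in probability,

$$-\beta f_N\to\max\Big\{\Phi(K),\ \ \frac{\beta u_0+\Phi(2K)}2,\ \ \max_\alpha\Big[\beta\sqrt{\tfrac{\ln2+h(\alpha)}2}+K\alpha\Big]\Big\}.\tag{11}$$

The first and last entries are the free and alternating branches. The middle one is new, and we call it *half-locked*. It is realized by placing every second copy in $\mathbf v_{\rm GS}$ and letting the others fluctuate. To first order in small $|\epsilon|$, it is strictly dominant for

$$T_{\rm REM}<T<T_{\rm REM}(1+2|\epsilon|).\tag{12}$$

At weak coupling it therefore pre-empts the direct transition.

*Discussion—*For ferromagnetic coupling, the lattice enters the locking line only through the Ising pressure. The disorder either leaves the Ising correlations intact or replaces them by complete locking. For antiferromagnetic coupling this dichotomy fails already in one dimension.

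We have not treated antiferromagnetic coupling for $d\ge2$, or proved magnetic long-range order at finite $N$ for $d=2$. Landscapes with correlated energies are also open, since our estimates use the isolation of the lowest states.

---

# Supplemental Material

## I. The ferromagnetic lattice

### A. Setting and result

Write $\mathcal P=-\beta Nf_N$ and $\lambda=\max(A,B)$. Fix $d\ge1$ and a compact set $\mathcal C\subset(0,\infty)^2$ of parameters $(\beta,\epsilon)$. Constants may depend on $d$ and $\mathcal C$.

There is $a>0$ such that the following hold with probability tending to one as $N\to\infty$. Here $\nu$ is any translation-invariant infinite-volume Gibbs state. Statements 1 and 2 hold simultaneously on all of $\mathcal C$.

1. $|\mathcal P-Np(K)-\ln\lambda|\le e^{-aN}$.
2. If $\ln(A/B)\ge e^{-aN}$, then $\nu(\mathbf v_0\ne\mathbf v_{\rm GS})\le e^{-aN}$. If $\ln(B/A)\ge e^{-aN}$, then $\nu(\mathbf v_0=\mathbf v_{\rm GS})\le e^{-aN}$. Equation (8) holds in all cases.
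3. At fixed $\beta<\beta_t(\epsilon)$, Eq. (9) holds for fixed $x,y$. If $d\ge3$ and $\nu$ is a limit of tori of even side, then $q_N=\lim_{|x|\to\infty}\nu(\mathbf v_0\cdot\mathbf v_x)/N$ exists, and $q_N\to m(K)^2$.
4. Let $d\ge2$, let $(\beta_t(\epsilon),\epsilon)$ be interior to $\mathcal C$, and let $\beta^*$ be the root of $A=B$ near $\beta_t$. At some $\beta_N$ with $|\beta_N-\beta^*|\le e^{-aN}$ there are two ergodic Gibbs states. Their ground-state probabilities are at least $1-e^{-aN}$ and at most $e^{-aN}$. The energy jumps by the amount in Eq. (10).

For a local observable $\varphi$, let $\mathcal P[\varphi]$ be the pressure after adding the sum of its translates to $-\beta H$. Translation-invariant Gibbs states maximize the variational principle for the pressure [11]. Hence

$$\nu(\varphi)\le\mathcal P[\varphi]-\mathcal P .\tag{S1}$$

### B. Conditional probabilities in the Ising model

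Let $\mu_\Lambda$ be the Ising measure with free boundary conditions, and let $\prec$ be the lexicographic order. Define

$$r_x^\Lambda=\mu_\Lambda(\sigma_x=+\mid\sigma_y=+\text{ for all }y\in\Lambda,\ y\prec x).$$

The conditioned system is a ferromagnet in nonnegative fields. Enlarging $\Lambda$ adds nonnegative couplings and fields, so $r_x^\Lambda$ increases with $\Lambda$ by the Griffiths inequalities [11]. Its limit $r_\infty$ is independent of $x$, because the order is translation invariant.

The product $\prod_xr_x^\Lambda$ is the probability that all spins are $+$, which is $e^{KdL^{d-1}(L-1)}/Z^I_\Lambda$. Every factor lies in $[\frac12,r_\infty]$, and the factors far from the boundary approach $r_\infty$. Taking logarithms per site gives $r_\infty=e^{dK-p(K)}=r$.

A two-site system shows that $r\ge e^K/(2\cosh K)>\frac12$. Conditioning on all neighbors shows that $r<1$.

By the FKG inequality [11], the conditional probability of $\sigma_x=+$ increases with the earlier spins. Spin-flip symmetry then gives, for every past $\tau$ and both signs $s$,

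$$1-r\le\mu_\Lambda(\sigma_x=s\mid\tau)\le r .\tag{S2}$$

The bound improves when an earlier neighbor $y=x-e_j$ disagrees. The odds for $\sigma_x=+$ equal $e^{2K\tau_y}$ times the odds with the bond $xy$ removed. The latter odds increase with $\tau$. If $\tau_y=-$, the odds are therefore at most $e^{-4K}$ times those for the all-plus past. Thus

$$\tau_{x-e_j}=-s\ \Longrightarrow\ \mu_\Lambda(\sigma_x=s\mid\tau)\le r'<r,\qquad \frac{r'}{1-r'}=\frac{e^{-4K}\,r}{1-r}.\tag{S3}$$

Call a product measure on $\{\pm1\}^N$ *admissible* if its single-variable probabilities lie in $[1-r,r]$. By (S2), every $P_x$ in Eq. (2) is admissible.

### C. The landscape seen by one copy

Distances between states are Hamming distances. For $\eta\le\frac12$, a ball of radius $\eta N$ contains at most $e^{Ns(\eta)}$ states, where $s(\eta)=h(1-2\eta)$. Choose $\delta>0$ so small that, throughout $\mathcal C$,

$$2(u_0-\delta)^2>\ln2+s(\tfrac14),\qquad 4\delta^2+\tfrac12\beta\delta<\ln2r,\qquad 4u_0\delta<\tfrac1{16}\ln2r .\tag{S4}$$

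Then choose $0<\eta<\frac1{16}$ with $s(\eta)<\min(\beta\delta/2,\,2u_0\delta)$ throughout $\mathcal C$.

Call a state *deep* if its energy is at most $-(u_0-\delta)N$, and let $S$ be the set of deep states. With probability tending to one:

- all $|E_{\mathbf w}|\le N$, and $|S|\le e^{2u_0\delta N}$;
- any two deep states are more than $N/4$ apart;
- $E_{\rm GS}=-u_0N+o(N)$, and the gap to the next state is at least $1/N$.

The first two items follow from Markov's inequality and the tail bound ${\rm Prob}(E_{\mathbf w}\le-uN)\le e^{-u^2N}$ for $u\ge0$. In particular, the expected number of close deep pairs is at most $e^{N[\ln2+s(1/4)-2(u_0-\delta)^2]}$. The third item follows from the Poisson limit of the lowest REM energies, whose spacings are of order one [2].

Write $W_{\mathbf w}=e^{-\beta E_{\mathbf w}}$. Below, $\xi=e^{-a_0N}$, where $a_0>0$ is decreased finitely many times and $N$ is large. Since $E_{\rm GS}\le-(u_0-\delta/2)N$, every admissible $P$ satisfies

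$$P(\mathbf w)W_{\mathbf w}\le Ae^{-\beta\delta N/2}\qquad(\mathbf w\notin S).\tag{S5}$$

**Deep states.** Let $\mathbf z$ be a most likely state of $P$. A state at distance $D$ from $\mathbf z$ has $P(\mathbf w)\le r^N(2r)^{-D}$. At most one deep state lies within $N/8$ of $\mathbf z$, and we call it the *favored* state.

Let $U$ be the union of the balls of radius $\eta N$ around all other deep states. Every state in $U$ is at least $N/16$ from $\mathbf z$. By (S4),

$$\sum_{\mathbf w\in U}P(\mathbf w)W_{\mathbf w}\le|S|\,e^{Ns(\eta)}(2r)^{-N/16}A\le\xi A .\tag{S6}$$

In particular, all deep states together contribute at most $(1+\xi)A$.

**The remaining states.** We claim that, with probability tending to one,

$$\Big|\sum_{\mathbf w\notin S}P(\mathbf w\mid w_i=s)\,W_{\mathbf w}-B\Big|\le\xi\lambda\tag{S7}$$

for all parameters in $\mathcal C$, all admissible $P$, and all $i$ and $s$. Averaging over $s$ gives the same bound without conditioning.

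Every admissible measure, conditioned on $w_i=s$, is a mixture of conditioned *extreme* measures, whose single-variable probabilities equal $r$ or $1-r$. It is enough to treat these $2^N$ extreme measures.

Fix one of them, together with $i$, $s$ and the parameters. The terms $P(\mathbf w\mid w_i=s)W_{\mathbf w}\mathbf 1_{\mathbf w\notin S}$ are independent. They lie in $[0,b]$, with $b=r^{N-1}e^{\beta(u_0-\delta)N}$. Their sum has mean $\bar B=\mathbb E[W_{\mathbf w}\mathbf 1_{\mathbf w\notin S}]$ and variance at most $b\bar B$. By Bernstein's inequality, it differs from $\bar B$ by at most

$$N\sqrt{2b\bar B}+N^2b,$$

except with probability $2e^{-N^2}$.

We have $\bar B\le B$. For $\beta\le2u_0$ this holds because $\mathbb EW_{\mathbf w}=B$. For larger $\beta$, use $W_{\mathbf w}\le e^{(\beta-2u_0)u_0N}e^{-2u_0E_{\mathbf w}}$ outside $S$. Since also $b\le2Ae^{-\beta\delta N/2}$, the deviation is exponentially small relative to $\lambda$.

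Next we compare $\bar B$ with $B$.

- If $\beta\le2(u_0-2\delta)$, tilting by $W_{\mathbf w}$ moves the Gaussian mean to $-\beta N/2$. This is at least $\delta N$ above the cutoff, so $\bar B\ge B(1-e^{-\delta^2N})$.
- Otherwise $N^{-1}\ln B\le\beta u_0-\ln2+4\delta^2$, while $N^{-1}\ln A\ge\ln r+\beta u_0-\beta\delta/2$. By (S4), both $B$ and $\bar B$ are exponentially smaller than $A$.

Finally, take a union bound over the extreme measures, over $i$ and $s$, and over an $e^{-N}$-net of $\mathcal C$. There are only $e^{O(N)}$ choices. Moving to the nearest point of the net changes $A$, $B$ and each term by a factor $1+O(Ne^{-N})$. This proves (S7).

We now fix a sample with all these properties. None of them involves $L$.

### D. Free energy and locking

**Lower bound.** The configuration $\mathbf v_x\equiv\mathbf v_{\rm GS}$ gives $\mathcal P\ge dKN-\beta E_{\rm GS}=Np+\ln A$.

If $B\ge A$, restrict Eq. (2) to states outside $S$, and sum from the last site to the first. By (S7), each sum is at least $B(1-\xi)$. In both cases,

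$$\mathcal P\ge Np+\ln\lambda-2\xi .\tag{S8}$$

**Upper bound.** We include a perturbation that rewards the events to be excluded. Fix $y\succ0$, and let $\varphi_x=\theta(\mathbf v_x)+\mathbf 1\{\mathbf v_x=\mathbf v_{x-y}\notin S\}$, where

$$\theta(\mathbf w)=\begin{cases}\min\{1,\ \ln(\lambda/A)+\beta(E_{\mathbf w}-E_{\rm GS})\},&\mathbf w\in S,\\ \min\{1,\ \ln(\lambda/B)\},&\mathbf w\notin S.\end{cases}$$

Thus $0\le\varphi_x\le2$. The indicator is omitted when $x-y\notin\Lambda$.

Give each site one of four labels:

- **far:** $\mathbf v_x$ is more than $\eta N$ from every deep state;
- **near:** $\mathbf v_x$ is not deep, but is within $\eta N$ of a deep state;
- **wall:** $\mathbf v_x$ is deep, and is more than $\eta N$ from $\mathbf v_{x-e_j}$ for some $x-e_j\in\Lambda$;
- **bound:** $\mathbf v_x$ is deep, and $x$ is not a wall.

The label depends only on $\mathbf v_x$ and earlier sites. Let $\omega_\ell$ be the supremum, over sites and pasts, of the sum of $P_x(\mathbf w)W_{\mathbf w}e^{\varphi_x}$ over the states that give label $\ell$.

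For the far label, use (S7) and $e^\theta B\le\lambda$. The indicator affects only one term, which (S5) controls.

For the other labels, (S6) leaves only the favored state and its ball.

- For a bound site, the favored state contributes at most $\lambda$, by the definition of $\theta$.
- For a wall, it contributes at most $e(r'/r)^{\eta N}A$, by (S3).
- For a near site, the ball contributes at most $e^2e^{Ns(\eta)-\beta\delta N/2}A$, by (S5).

After decreasing $a_0$, we obtain

$$\omega_{\rm far},\ \omega_{\rm bound}\le(1+\xi)\lambda,\qquad \omega_{\rm near},\ \omega_{\rm wall}\le\xi\lambda .\tag{S9}$$

Summing from the last site to the first, a prescribed pattern of labels has total weight at most $(Z^I_\Lambda)^N\prod_x\omega_{\ell_x}$.

If $x-e_1$ is far, then $x$ cannot be bound. Keeping only this restriction, the sum over patterns factorizes into lines parallel to $e_1$. Put $t_{\rm far}=\sqrt\xi$, and $t_\ell=1$ for the other labels. For every $\ell$, (S9) gives

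$$\sum_{\ell'\text{ allowed after }\ell}\omega_{\ell'}t_{\ell'}\le\lambda(1+5\sqrt\xi)\,t_\ell .$$

Each line thus contributes at most $\xi^{-1/2}[\lambda(1+5\sqrt\xi)]^L$. Taking $L\to\infty$ gives

$$\mathcal P\le\mathcal P[\varphi]\le Np+\ln\lambda+5\sqrt\xi .\tag{S10}$$

Equations (S8) and (S10) prove statement 1.

**Probabilities.** With (S1), the same equations give $\nu(\varphi_0)\le7\sqrt\xi$, uniformly in $y$. The gap bound gives $\theta\ge\beta/N$ on deep excited states. Therefore

$$\nu(\mathbf v_0\in S\setminus\{\mathbf v_{\rm GS}\})\le7N\sqrt\xi/\beta,\qquad \nu(\mathbf v_0=\mathbf v_{-y}\notin S)\le7\sqrt\xi .\tag{S11}$$

If $\ln(A/B)\ge e^{-aN}$, then $\theta\ge e^{-aN}$ outside $S$, so $\nu(\mathbf v_0\notin S)\le7\sqrt\xi\,e^{aN}$. If $\ln(B/A)\ge e^{-aN}$, the same bound holds for $\nu(\mathbf v_0\in S)$. Any $a\le a_0/5$ now gives statement 2.

### E. Correlations in the free phase

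For fixed $\beta<\beta_t$, the ratio $A/B$ is exponentially small. Fix the configuration $\sigma_x=v_{x,i}$ of one layer, and sum Eq. (2) over the other layers from the last site to the first.

By (S6) and (S7), each step gives $\mu_\Lambda(\sigma_x\mid\sigma_{\prec x})\,B\,[1+O(e^{-cN})]$ for some $c>0$, uniformly in the past. The law of the layer therefore differs from $\mu_\Lambda$ by a factor $\exp[O(e^{-cN})L^d]$.

Let $p_y(t)$ be the Ising pressure with $t\sum_x\sigma_x\sigma_{x+y}$ added to the exponent. Then (S1) gives

$$t\,\nu(v_{0,i}v_{y,i})\le p_y(t)-p_y(0)+O(e^{-cN}).\tag{S12}$$

Every translation-invariant Ising Gibbs state is a mixture of the plus and minus states, and $p$ is differentiable [12]. These states agree on $\sigma_0\sigma_y$, so $p_y$ is differentiable at zero with derivative $\langle\sigma_0\sigma_y\rangle_K$. In (S12), take $N\to\infty$ and then $t\to0$ from both sides. Averaging over $i$ proves Eq. (9).

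Now let $d\ge3$, and put $C_N(x)=\nu(\mathbf v_0\cdot\mathbf v_x)/N$. The infrared bound [13] holds for nearest-neighbor ferromagnetic coupling with any single-site measure. It says that the Fourier transform of $C_N$ consists of an atom $q_N$ at zero and a density bounded by $[2K\sum_j(1-\cos k_j)]^{-1}$.

This bound is integrable and independent of $N$, so $C_N(x)\to q_N$ as $|x|\to\infty$. Moreover, the average of $C_N(x-y)$ over $x,y$ in a box tends to $q_N$ as the box grows, uniformly in $N$. Equation (9) and $\langle\sigma_0\sigma_x\rangle_K\to m^2$ then give $q_N\to m^2$. This proves statement 3.

## II. Coexistence at finite $N$

### A. Interfaces are rare

Let $d\ge2$, work on a torus of even side $L$, and set $n_x=\mathbf 1\{\mathbf v_x\in S\}$. Call a unit cube *mixed* if $n$ is not constant on its corners.

All sites carry the same landscape, so the measure is reflection positive in planes of sites. The chessboard estimate [14] then states that any $k$ given distinct cubes are all mixed with probability at most $z_L^k$, where

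$$z_L={\rm Prob}(\text{all cubes are mixed})^{1/L^d}.$$

Suppose all cubes are mixed. A bond belongs to $2^{d-1}$ cubes, so $n$ changes across at least $L^d/2^{d-1}$ bonds. Along each closed lattice line, half of the changes go from $n_{x-e_j}=0$ to $n_x=1$. At most $dL^{d-1}$ bonds are lost when the torus is cut open to $\Lambda$.

At each remaining change from 0 to 1, either $x-e_j$ is near or $x$ is a wall. One site accounts for at most $d$ such bonds. There are thus at least $L^d/(d2^d)-L^{d-1}$ near or wall sites.

Apply (S9) to each of the at most $4^{L^d}$ label patterns, and use (S8) for the denominator. Boundary terms change logarithms by only $O(NL^{d-1})$. For $L$ large, uniformly on $\mathcal C$,

$$z_L\le z\equiv10\,\xi^{1/(d2^d)} .\tag{S13}$$

Take $x,y$ in a common coordinate plane, with $n_x\ne n_y$. In that plane, the dual edges across which $n$ changes decompose into simple circuits. One of them surrounds $x$ or $y$, or winds around the torus.

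A circuit of length $k$ visits $k$ distinct plaquettes on which $n$ is not constant. It therefore forces $k$ distinct mixed cubes. Counting circuits gives, for large $N$ and $L$,

$${\rm Prob}(n_x\ne n_y)\le2\sum_{k\ge4}k(4z)^k+L^2\sum_{k\ge L}(4z)^k\le z .$$

Any two sites are joined by at most $d$ segments parallel to the axes. Hence

$${\rm Prob}(n_x\ne n_y)\le dz\qquad\text{for all }x,y.\tag{S14}$$

### B. Two Gibbs states

Near $\beta_t$, the derivative

$$\partial_\beta\ln(A/B)=N\epsilon(d-p')-E_{\rm GS}-N\beta/2$$

is positive and of order $N$. So $\beta^*$ is well defined and tends to $\beta_t$.

Limits of torus measures are translation-invariant Gibbs states. By Sec. I D, for large $L$ the mean of $n_0$ is below $\frac12$ at $\beta^*-e^{-aN}$, and above $\frac12$ at $\beta^*+e^{-aN}$. By continuity it equals $\frac12$ at some value in between.

Take a subsequence $L\to\infty$ along which these values and the corresponding measures converge. The limit is a translation-invariant Gibbs state $\nu$ at some $\beta_N$ in the same interval. It satisfies $\nu(n_0)=\frac12$ and (S14).

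Let $\rho$ be the spatial average of $n_x$. Then $\nu(\rho)=\frac12$, and averaging (S14) gives $\nu[2\rho(1-\rho)]\le dz$. By Markov's inequality, $\min(\rho,1-\rho)\le4dz$ with probability at least $\frac34$. Since the mean is $\frac12$, both $\rho\le4dz$ and $\rho\ge1-4dz$ have positive probability.

The ergodic components of $\nu$ are Gibbs states. Among them are therefore a state $\nu_{\rm free}$ with $\rho\le4dz$ and a state $\nu_{\rm lock}$ with $\rho\ge1-4dz$. By (S11), they have the ground-state probabilities of statement 4, after decreasing $a$.

### C. Latent heat

Let $H_0=E_{\mathbf v_0}-\epsilon\sum_j\mathbf v_0\cdot\mathbf v_{e_j}$. Since $H_0=O(N)$, the locked state has

$$-\nu_{\rm lock}(H_0)/N\to u_0+d\epsilon .$$

For $\nu_{\rm free}$, apply (S1) with $\varphi=-N^{-1/2}H_0-Nn_0$. This moves the inverse temperature to $\beta'=\beta_N+N^{-1/2}$ and multiplies the weights of deep states by $e^{-N}$.

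At $\beta'$ we have $A/B=e^{O(\sqrt N)}$. By (S6) and (S7), each single-site sum in Eq. (2) is then at most $2B$. Hence

$$\mathcal P[\varphi]\le Np(\beta'\epsilon)+N\beta'^2/4+\ln2 .$$

Subtract (S8) at $\beta_N$, using $\lambda\ge B$, and divide by $\sqrt N$. The function $p'$ is continuous, and $N\nu_{\rm free}(n_0)\to0$. Therefore

$$-\nu_{\rm free}(H_0)/N\le\beta_t/2+\epsilon p'(\beta_t\epsilon)+o(1).$$

By (S1), both values of $-\nu(H_0)$ lie between the one-sided derivatives of $\mathcal P$ at $\beta_N$. The jump in the derivative of $\mathcal P/N$ is thus at least the value in Eq. (10).

Conversely, $\mathcal P/N$ is convex in $\beta$. By statement 1 it converges to a function whose derivative jumps by exactly that value at $\beta_t$. Since $\beta_N\to\beta_t$, convexity gives the matching upper bound. This proves statement 4.

## III. Antiferromagnetic coupling

Here $d=1$, $\epsilon<0$ and $K=\beta|\epsilon|$. The pressure is $\ln\|M\|$, where

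$$M_{\mathbf{vw}}=e^{-\beta(E_{\mathbf v}+E_{\mathbf w})/2+NK\alpha},\qquad \alpha=-\mathbf v\cdot\mathbf w/N .$$

Denote the three entries of Eq. (11) by $\Psi_{\rm free}$, $\Psi_{\rm half}$ and $\Psi_{\rm alt}$. All bounds below hold with probability tending to one.

### A. Upper bound

The diagonal of $M$ has norm $e^{N(\beta u_0-K)+o(N)}$. It can be discarded, since $\alpha=0$ gives $\Psi_{\rm alt}\ge\beta u_0$.

Assign each state a level $u$ by rounding $\max(0,-E_{\mathbf v}/N)$ down to a multiple of $1/N$. A state has level $u$ with probability at most $e^{-Nu^2}$. Split the off-diagonal part of $M$ into $O(N^3)$ blocks, according to the row level $u$, the column level $u'$ and $\alpha$.

By Markov's inequality, every nonempty block satisfies the following, up to an arbitrarily small slack:

$$u^2\le\ln2,\qquad u'^2\le\ln2,\qquad u^2+u'^2\le\ln2+h(\alpha).\tag{S15}$$

For a given $\mathbf v$, the number $X$ of states with prescribed $u'$ and $\alpha$ is binomial, with mean at most $e^{N(h-u'^2)}$. Use ${\rm Prob}(X\ge k)\le(e\,\mathbb EX/k)^k$ and a union bound. This gives $X\le N^2e^{N(h-u'^2)_+}$ for all $\mathbf v$, $u'$ and $\alpha$, where $(t)_+=\max(t,0)$.

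The norm of a nonnegative matrix is at most the geometric mean of its largest row sum and its largest column sum. Each block thus has norm at most $e^{N\Psi+o(N)}$, with

$$\Psi=\tfrac12\beta(u+u')+K\alpha+\tfrac12(h-u^2)_++\tfrac12(h-u'^2)_+ .$$

By compactness we may send the slack in (S15) to zero. Three cases remain.

- If $u^2,u'^2\le h$, then $\Psi$ is the average of two terms, each at most $\Phi(K)=\Psi_{\rm free}$.
- If $u'^2\le h\le u^2$, then $2\Psi=\beta u+(\beta u'-u'^2+h+2K\alpha)\le2\Psi_{\rm half}$. The same holds with $u$ and $u'$ exchanged.
- If $u^2,u'^2\ge h$, then (S15) gives $\frac12(u+u')\le\sqrt{(\ln2+h)/2}$, so $\Psi\le\Psi_{\rm alt}$.

Summing the polynomially many blocks proves the upper bound in Eq. (11).

### B. Lower bounds

Fix $u\ge0$ with $u^2<h(\alpha)$, rounding $\alpha$ to an allowed value. For a given $\mathbf v$, the number of states with this $\alpha$ and with energy at most $-uN$ is binomial. Its mean $e^{N(h-u^2)+o(N)}$ is exponentially large. By Chernoff's bound, the number is at least half its mean for all $\mathbf v$ simultaneously. Optimizing over $u$ and $\alpha$ gives

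$$\min_{\mathbf v}\sum_{\mathbf w}e^{-\beta E_{\mathbf w}-b\,\mathbf v\cdot\mathbf w}\ge e^{N\Phi(b)-o(N)}.\tag{S16}$$

For $b=K$, these sums are the row sums of a positive matrix similar to $M$. The smallest of them bounds the top eigenvalue from below, which gives $\Psi_{\rm free}$.

For $b=2K$, use

$$\|M\|^2\ge(M^2)_{\mathbf v_{\rm GS}\mathbf v_{\rm GS}}=e^{-\beta E_{\rm GS}}\sum_{\mathbf w}e^{-\beta E_{\mathbf w}-2K\mathbf v_{\rm GS}\cdot\mathbf w}.$$

This gives $\Psi_{\rm half}$. The right side is the weight per two sites of the configurations with every second copy in the ground state.

Finally, take $|\alpha|<1$ and $u>0$ with $2u^2<\ln2+h(\alpha)$. Let $Y$ count the pairs with this $\alpha$ whose two energies are at most $-uN$. Then $\mathbb EY=e^{N(\ln2+h-2u^2)+o(N)}\to\infty$. Only pairs sharing a state are correlated, so

$$\frac{{\rm Var}\,Y}{(\mathbb EY)^2}\le\frac1{\mathbb EY}+\frac4{2^N\,{\rm Prob}(E_{\mathbf w}\le-uN)}\to0,$$

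because $u^2<\ln2$. Such a pair $\mathbf v,\mathbf w$ therefore exists, and $\|M\|\ge M_{\mathbf{vw}}$ gives $\Psi_{\rm alt}$. This proves Eq. (11).

### C. The half-locked window

Fix $\kappa>0$, put $\beta=2(u_0-\kappa K)$, and let $K\to0$. Then $\beta^2/4=\ln2-2u_0\kappa K+O(K^2)$. This lies below both $h(\tanh K)$ and $h(\tanh2K)$, which equal $\ln2-O(K^2)$. The explicit form of $\Phi$ therefore applies.

Using $\ln2+\beta^2/4=\beta u_0+\kappa^2K^2$, we find

$$\begin{aligned}\Psi_{\rm free}-\beta u_0&=(\kappa^2+\tfrac12)K^2+O(K^4),\\ \Psi_{\rm half}-\beta u_0&=(\tfrac12\kappa^2+1)K^2+O(K^4),\\ \Psi_{\rm alt}-\beta u_0&=K^2+O(K^3).\end{aligned}$$

For the last line, $h(\alpha)\le\ln2-\alpha^2/2$ gives the upper bound $\max_\alpha[K\alpha-\beta\alpha^2/(8u_0)]=2u_0K^2/\beta$. The choice $\alpha=2K$ gives the matching lower bound.

The half-locked branch is thus strictly largest for every $0<\kappa<1$, once $K$ is small enough. Since $T/T_{\rm REM}=1+2\kappa|\epsilon|$, this is Eq. (12). To leading order the free and alternating branches cross at $\kappa=1/\sqrt2$, which lies inside this window.
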